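# Minimax recovery of the shape and displacement of periodic-like signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic function is observed once, over a time $T$, after an unknown reparametrisation and with added stationary Gaussian noise of unknown covariance. The noise may be much larger than the signal, and the reparametrisation is arbitrary apart from bounds on its speed. We show that the noise-free topological signature can nevertheless be estimated consistently, for every continuous periodic function. For functions with well-separated extrema, we determine the minimax rates. The number of periods is estimated with relative error $\exp(-\Theta(\log T/\log\log T))$. When the extrema are non-degenerate, the shape and the persistence diagram are estimated at the rate $(\log\log T/\log T)^{s+2}$, where $s\ge0$ is the regularity of the speed. We also obtain a calibrated, rate-optimal test of equality of two shapes.

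## 1 Introduction

We study what can be learnt about a 1-periodic function $\phi$ and an increasing reparametrisation $\gamma$ from one long record

$$S(t)=\phi(\gamma(t))+W(t),\qquad t\in[0,T].\tag{1}$$

The functions $\phi$ and $\gamma$ and the law of the noise $W$ are all unknown. Two objects are of interest. One is the *shape* of $\phi$, that is, $\phi$ up to a change of variable. The other is the *displacement* $\gamma(T)-\gamma(0)$, the number of periods in the record.

In magnetic odometry, $\phi$ is the field produced by a wheel as a function of its angle, and the displacement gives the distance driven (Bonis et al., 2022). For an electrocardiogram, the shape is the main object (Dahlhaus et al., 2017). In neither case does the noise decrease as the record gets longer.

Persistent homology is invariant under reparametrisation, which makes it a natural tool for (1). Reise, Michel and Chazal (2023), whose work is our starting point, define a signature from the persistence diagram of the sublevel sets of $S$. Without noise, it converges to a functional of one period of $\phi$. With noise, their estimator converges to a quantity that depends on the laws of $W$ and $\gamma$, and their comparison with $\phi$ carries an error of order $\|W\|_\infty$. They leave open the calibration of a test of equality of two periodic functions. The limit theorems of Thomas (2024) likewise concern the diagram of the observed process.

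For the displacement, Bonis et al. (2022) count periods exactly when $\|W\|_\infty$ is small compared with the separation of the diagram of $\phi$. Gaussian noise violates any such bound on a long record. The minimax results for diagrams of noisy signals (Bubenik et al., 2010; Henneuse, 2024) let the noise vanish or the design become dense.

Outside topological data analysis, estimating a template by aligning and averaging can be inconsistent at a fixed noise level (Devilliers et al., 2017). The positive results we know of rely on a model for the deformation. Bigot and Gadat (2010) treat random shifts with a known density. Dahlhaus et al. (2017) prove identifiability of (1) when $\gamma$ is a Gaussian random walk and $W$ is white. Dumont and Le Corff (2017) and Gassiat et al. (2020) prove consistency in related models with a stationary hidden process. We do not know of earlier results for arbitrary $\gamma$ at a fixed noise level.

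Several of our tools come from deconvolution. Fitting moments within a class of mixing measures, with unknown variance, follows Wu and Yang (2020). The truncation at degree $\log T/\log\log T$ appears in Capitao-Miniconi et al. (2023). Estimating an extreme value of $\phi$ resembles estimating the endpoint of a distribution under Gaussian errors (Goldenshluger and Tsybakov, 2004; Brunel et al., 2021), except that a local extremum lies inside the range of the signal. Lower bounds from priors with matching moments go back to Lepski et al. (1999) and Cai and Low (2011); see Bandeira et al. (2020) for random shifts.

### Contributions and outline

Section 2 states the results, Section 3 constructs and analyses the estimator, and Section 4 proves the lower bounds. The contributions are as follows.

1. We find the minimax rate for the displacement, up to the constant in the exponent (Theorem 2.1). The relative error decays faster than every power of $1/\log T$ and more slowly than every power of $1/T$.
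2. We find the exact minimax rate for the shape and for the persistence diagram (Theorem 2.2). Both lower bounds already hold for sinusoids in known noise.
3. We estimate the noise-free signature of Reise et al. consistently, for every continuous $\phi$ and at every noise level (Theorem 2.3).
4. We extend the upper bounds to time series, and give a rate-optimal test of equality of shapes (Corollaries 3.7 and 3.8).

## 2 Shape and displacement of reparametrized periodic functions

### 2.1 Model and classes of parameters

Fix $0<v_{\min}<v_{\max}$, $0<\varepsilon\le1$, $0<\eta\le1/4$, $s\ge0$, $V>0$ and $A\ge2v_{\max}$. Constants $c,C>0$ depend only on these numbers, unless stated otherwise, and $T$ is large in terms of them. We write $C^a$ for the Hölder space of order $a$, with the convention that $C^1$ consists of the bounded Lipschitz functions.

**Noise.** The class $\mathcal W$ consists of the centred stationary Gaussian processes with continuous paths whose covariance satisfies $|r(t)|\le V(1+|t|)^{-\eta}$. Long memory is allowed, and $V$ is arbitrary.

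**Reparametrisations.** The class $\Gamma_0$ consists of the Lipschitz maps $\gamma:\mathbb R\to\mathbb R$ with $v_{\min}\le\gamma'\le v_{\max}$ almost everywhere. For $s>0$, the subclass $\Gamma_s$ also requires $\|\gamma'\|_{C^s}\le A$.

**Periodic functions.** Let $\phi$ be 1-periodic, bounded by $A$ and $A$-Lipschitz. Suppose it is strictly monotone between consecutive local extrema $\dots<x_0<x_1<\dots$, where $x_{i+2p}=x_i+1$ and the maxima have even indices. Put $M_i=\phi(x_i)$. We write $\phi\in\Phi$ if

- (Φ1) $|M_{i+1}-M_i|\ge\varepsilon$ for all $i$;
- (Φ2) $\max_i|M_{i+2l}-M_i|\ge\varepsilon$ whenever $p$ does not divide $l$.

The number $p$ is unknown, and (Φ1) gives $2p\le A/\varepsilon$. Condition (Φ2) makes the period unambiguous. Without it, $\cos4\pi x$ read at speed $v$ could not be told from $\cos2\pi x$ read at speed $2v$.

We write $\phi\in\Phi_s$ if, in addition,

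- (Φ3) $A^{-1}(x-x_i)^2\le|\phi(x)-M_i|\le A(x-x_i)^2$ on $[x_{i-1},x_{i+1}]$ for all $i$, and $\|\phi\|_{C^{s+2}}\le A$ when $s>0$.

We take $A$ large enough that $a\cos2\pi x+b\in\Phi_s$ whenever $|a-1|,|b|\le1/4$.

**Losses.** The shape distance is

$$d_{\rm sh}(\phi,\tilde\phi)=\inf_g\|\phi-\tilde\phi\circ g\|_\infty,$$

where $g$ runs over the increasing homeomorphisms of $\mathbb R$ with $g(x+1)=g(x)+1$. If $\phi,\tilde\phi\in\Phi$ have the same $p$, matching their ranges affinely on each monotone piece gives

$$d_{\rm sh}(\phi,\tilde\phi)\le\max_i|M_i-\tilde M_i|.\tag{2}$$

Following Reise et al., let $D_1(\phi)$ be the sublevel-set diagram of one period cut at a global maximum, with the essential class dying at $\max\phi$. It is also the degree-zero diagram of $\phi$ on the circle, with the same convention. The stability theorem (Chazal et al., 2016) bounds the bottleneck distance $d_B$ between diagrams by the sup-norm distance between functions. Hence $d_B(D_1(\phi),D_1(\tilde\phi))\le d_{\rm sh}(\phi,\tilde\phi)$.

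### 2.2 Minimax rates

Put $\Lambda_T=\log T/\log\log T$ and $R_T=\gamma(T)-\gamma(0)$. Infima run over all estimators based on (1).

**Theorem 2.1 (Displacement).**

$$e^{-C\Lambda_T}\le\inf_{\hat R}\ \sup_{\Phi\times\Gamma_0\times\mathcal W}\frac{\mathbb E|\hat R-R_T|}{T}\le e^{-c\Lambda_T}.$$

*The lower bound holds even if $\phi(x)=\cos2\pi x$ is known, $\gamma\in\Gamma_s$, and $W$ is a known Ornstein–Uhlenbeck process.*

**Theorem 2.2 (Shape).** *For every $s\ge0$, with suprema over $\Phi_s\times\Gamma_s\times\mathcal W$,*

$$c\Lambda_T^{-(s+2)}\le\inf_{\hat D}\sup\mathbb E\,d_B(\hat D,D_1(\phi))\le\inf_{\hat\phi}\sup\mathbb E\,d_{\rm sh}(\hat\phi,\phi)\le C\Lambda_T^{-(s+2)}.$$

*The lower bound holds even if $\phi$ is one of two sinusoids and $W$ is a known Ornstein–Uhlenbeck process.*

For consistency, continuity of $\phi$ is enough. Let $\epsilon_0>0$, $q\ge1$ and $w_{\epsilon_0}(y_1,y_2)=(y_2-y_1-\epsilon_0)_+$. Let $x\mapsto k_x$ be a Lipschitz map from $\mathbb R^2$ to a space of bounded functions with the sup norm. The normalized functional of Reise et al. is

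$$\bar\rho(D)=\frac{\sum_{x\in D}w_{\epsilon_0}(x)^qk_x}{\sum_{x\in D}w_{\epsilon_0}(x)^q},\qquad\text{with }0/0=0.$$

**Theorem 2.3 (Consistency).** *There is an estimator $\hat F_T$ with the following property. For every continuous 1-periodic $\phi$ with $\max\phi-\min\phi>\epsilon_0$, we have $\|\hat F_T-\bar\rho(D_1(\phi))\|_\infty\to0$ in probability, uniformly over $\Gamma_0\times\mathcal W$.*

The proof of Theorem 2.3 is in Appendix B.

## 3 Statistical inference from a single observation

We fit the time-averaged moments of windows of the signal. Two parameters with nearly the same moments give nearly the same average to every entire function of moderate growth. We then construct such functions that count periods, or that isolate one extremum.

### 3.1 The estimator

Set $\kappa=\varepsilon/20$. Fix a step $h\le\kappa/(2Av_{\max})$ and an integer $\ell$ with $L:=\ell h\ge(A/\varepsilon+3)/v_{\min}$. Constants may depend on these choices. Let $d=2\ell+1$. The *window* of a function $f$ at time $t$ is

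$$Y_f(t)=(f(t+ih))_{|i|\le\ell}\in\mathbb R^d.$$

We write $\langle\cdot\rangle$ for the average over $t\in[L,T-L]$.

For a parameter $\vartheta=(\phi,\gamma,r)$, put $X=\phi\circ\gamma$. Let $\nu$ be the law of $Y_X(t)$ under $\langle\cdot\rangle$, and let $\Sigma=(r((i-l)h))_{i,l}$. With $K=\lfloor\eta\Lambda_T/12\rfloor$, define for multi-indices $|\alpha|\le K$

$$\hat\mu_\alpha=\langle Y_S^\alpha\rangle,\qquad\mu_\alpha(\vartheta)=\mathbb E\hat\mu_\alpha=\int\mathbb E(y+U)^\alpha\,\nu(dy),\qquad U\sim\mathcal N(0,\Sigma).$$

**Lemma 3.1.** *With probability at least $1-T^{-\eta/2}$, we have $\|\hat\mu-\mu(\vartheta)\|_\infty\le K^{-2K}/4$.*

*Proof.* For jointly Gaussian vectors $U,U'$ and polynomials $F,G$, the Gaussian interpolation formula and the Cauchy–Schwarz inequality give

$$|\mathrm{Cov}(F(U),G(U'))|\le\sum_{i,l}|\mathrm{Cov}(U_i,U'_l)|\,\|\partial_iF(U)\|_2\,\|\partial_lG(U')\|_2.$$

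Since $|X|\le A$, it follows that

$$|\mathrm{Cov}(Y_S(t)^\alpha,Y_S(t')^\alpha)|\le(CK)^{K+2}(1+|t-t'|)^{-\eta}.$$

Thus $\mathrm{Var}\,\hat\mu_\alpha\le(CK)^{K+2}T^{-\eta}$. There are at most $(K+1)^d$ indices. By Chebyshev's inequality, the probability of failure is at most $K^{6K}T^{-\eta}\le T^{-\eta/2}$. ∎

Given a parameter set $\Theta$, fix a sequence in $\Theta$ whose moment vectors are dense in $\mu(\Theta)$. The estimator $\hat\vartheta$ is the first term of the sequence with $\|\mu(\hat\vartheta)-\hat\mu\|_\infty<K^{-2K}/2$. If there is none, it is the first term of the sequence.

Call two parameters *close* if $\|\mu(\vartheta)-\mu(\tilde\vartheta)\|_\infty\le K^{-2K}$. On the event of Lemma 3.1, $\hat\vartheta$ is close to the true parameter. It therefore remains to prove deterministic statements about close pairs. Objects attached to $\tilde\vartheta$ carry a tilde.

### 3.2 Comparing two close parameters

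This subsection only uses that $\nu,\tilde\nu$ are probability measures on $[-A,A]^d$, and that $\Sigma,\tilde\Sigma$ have diagonal entries at most $V$.

Write $\Delta=\Sigma-\tilde\Sigma=\Delta_+-\Delta_-$ in positive and negative parts. With independent standard Gaussian vectors $N,N'$, put

$$Z=\Delta_+^{1/2}N+\mathrm i\,\Delta_-^{1/2}N'.$$

Then $\mathbb EZZ^{\mathsf T}=\Delta$. The expectation of a polynomial in a centred complex Gaussian vector depends only on this matrix.

**Lemma 3.2.** *For close parameters, $\|\Delta\|\le C/K$. Moreover, there is $c_0>0$ such that, for $1\le\lambda\le c_0K$, we have $\mathbb Ee^{\lambda|Z|^2}\le2$ and*

$$\Big|\int Q\,d\tilde\nu-\int\mathbb EQ(y+Z)\,\nu(dy)\Big|\le e^{-K}$$

*for every entire function $Q$ on $\mathbb C^d$ with $|Q(z)|\le e^{\lambda(1+|z|^2)}$.*

*Proof.* Let $H_\alpha(x)=\mathbb E(x+\mathrm i\tilde U)^\alpha$, where $\tilde U\sim\mathcal N(0,\tilde\Sigma)$. The absolute values of its coefficients sum to at most $(C\sqrt K)^K$. Also $\mathbb EH_\alpha(y+\tilde U)=y^\alpha$ and $\mathbb EH_\alpha(y+U)=\mathbb E(y+Z)^\alpha$. Closeness therefore gives

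$$\Big|\int y^\alpha\,d\tilde\nu-\int\mathbb E(y+Z)^\alpha\,d\nu\Big|\le K^{-K},\qquad|\alpha|\le K.\tag{3}$$

Let $\theta$ be a unit vector with $b=\theta^{\mathsf T}\Delta\theta>0$, and let $n$ be the largest even integer not exceeding $K$. Then

$$\mathbb E(\theta\cdot y+\theta\cdot Z)^n\ge b^{n/2}(n-1)!!\ge(bn/e)^{n/2}.$$

By (3), the $\nu$-average of the left side is at most $C^n$, so $b\le C/K$. Exchanging the two parameters gives $\|\Delta\|\le C/K$. The bound on $\mathbb Ee^{\lambda|Z|^2}$ follows.

Now expand $Q=\sum_nQ_n$ in homogeneous polynomials. By Cauchy's estimates, each coefficient is at most $e^{\lambda(1+d)}$. By (3), the terms of degree at most $K$ contribute at most $(K+1)^de^{\lambda(1+d)}K^{-K}\le e^{-K}/2$.

For $n>K$, Cauchy's estimate on a circle of radius $\sqrt{n/2\lambda}$ gives $|Q_n(z)|\le e^\lambda(2e\lambda/n)^{n/2}|z|^n$. Moreover $\mathbb E|y+Z|^n\le(Cn/K)^{n/2}$ on the cube. So $Q_n$ contributes at most $2e^\lambda(C\lambda/K)^{n/2}$. For small $c_0$, these terms sum to at most $e^{-K}/2$. ∎

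The proof also shows that the Taylor series of $Q(y+Z)$ converges absolutely in expectation. In particular, if $Q$ depends only on the coordinate $i$, then $\mathbb EQ(y+Z)$ depends on $Z$ only through $\Delta_{ii}$.

**Lemma 3.3.** *Fix $\rho,c_1>0$. For close parameters and large $K$, if $\tilde\nu(B(y^*,\rho/4))\ge c_1$, then $\nu(B(y^*,\rho/2))>0$.*

*Proof.* Apply Lemma 3.2 to $Q(z)=\exp(-\lambda\sum_i(z_i-y_i^*)^2)$ with $\lambda=\sqrt K$. For real $y$, we have $|Q(y+z)|\le e^{\lambda|z|^2-\lambda|y-y^*|^2/2}$. If the conclusion failed, we would get $c_1e^{-\lambda\rho^2/16}\le2e^{-\lambda\rho^2/8}+e^{-K}$, which is false for large $K$. ∎

By covering the cube with finitely many balls, such a point $y^*$ always exists with $c_1$ depending only on $\rho$, $A$ and $d$.

### 3.3 Locating a window in the period

**Lemma 3.4.** *Let $\phi,\tilde\phi\in\Phi$ and $\gamma,\tilde\gamma\in\Gamma_0$, and suppose that $|Y_X(0)-Y_{\tilde X}(0)|\le\kappa/2$. Then $p=\tilde p$, and there is an even integer $m$ such that:*

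1. *$|M_i-\tilde M_{i+m}|\le\kappa$ for all $i$;*
2. *if $l-i\in\{1,2\}$, $\gamma(0)\in(x_i,x_l)$, and $X(0)$ is at distance more than $2\kappa$ from both $M_i$ and $M_l$, then $\tilde\gamma(0)\in(\tilde x_{i+m},\tilde x_{l+m})$.*

*Proof.* By the choice of $h$, we have $|X-\tilde X|\le\kappa$ on $[-L,L]$. Put $t_i=\gamma^{-1}(x_i)$, and call $i$ *inner* if $t_{i-1},t_{i+1}\in[-L,L]$. By the choice of $L$, there are at least $2A/\varepsilon+3$ inner indices on each side of time $0$.

For inner $i$, let $\tilde t_i$ maximise $\tilde X$ on $[t_{i-1},t_{i+1}]$ if $i$ is even, and minimise it if $i$ is odd. Since $\varepsilon>2\kappa$, this point is interior, so it is a local extremum of $\tilde X$. We have $|\tilde X(\tilde t_i)-M_i|\le\kappa$. By monotonicity,

$$X\text{ stays within }2\kappa\text{ of }M_i\text{ between }t_i\text{ and }\tilde t_i.\tag{4}$$

Since $\varepsilon>4\kappa$, the intervals in (4) for consecutive indices are disjoint, so $\tilde t_i<\tilde t_{i+1}$.

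Let $i$ be even. By (4), $X$ never rises by more than $2\kappa$ on $[\tilde t_i,\tilde t_{i+1}]$. Hence $\tilde X$ never rises there by more than $4\kappa<\varepsilon$. By (Φ1), it has no extremum strictly between these two times. The case of odd $i$ is symmetric. Therefore $\tilde\gamma(\tilde t_i)=\tilde x_{i+m}$ for one even $m$, and item 1 holds for inner $i$.

There are at least $2p+2\tilde p$ consecutive inner indices. So $|M_{i+2\tilde p}-M_i|\le2\kappa$ for $2p$ consecutive values of $i$, and (Φ2) shows that $p$ divides $\tilde p$. Likewise $\tilde p$ divides $p$. Item 1 follows for all $i$ by periodicity.

Under the hypotheses of item 2, we have $t_i<0<t_l$, and (4) forces $\tilde t_i<0<\tilde t_l$. ∎

Now let $\vartheta,\tilde\vartheta$ be close, with $\phi,\tilde\phi\in\Phi$. Lemma 3.3 with $\rho=\kappa/2$ provides a window of $X$ and a window of $\tilde X$ within distance $\kappa/2$. By Lemma 3.4, after relabelling,

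$$p=\tilde p,\qquad\max_i|M_i-\tilde M_i|\le\kappa.$$

With this labelling, apply Lemma 3.4 to any two windows within distance $\kappa/2$, each coming from $X$ or $\tilde X$. By (Φ2), the shift $m$ is then a multiple of $2p$.

Fix indices with $l-i\in\{1,2\}$. Say that the window $y=Y_X(t)$ is *inside* if $\gamma(t)\in(x_i,x_l)+\mathbb Z$. Say that it is *deep inside* if, moreover, $y_0$ is at distance more than $2\kappa$ from $M_i$ and $M_l$. Use the same terms for $\tilde X$, with its own extrema.

**Lemma 3.5.** *There is $c_2>0$ such that, for every $\lambda\ge1$, some entire function $\chi$ satisfies $|\chi(y+z)|\le Ce^{\lambda|z|^2}$ for all $y\in\mathbb R^d$ and $z\in\mathbb C^d$, and, for windows $y$ of $X$ or $\tilde X$,*

$$|\chi(y+z)-1|\le Ce^{-c_2\lambda+\lambda|z|^2}\ \text{ if $y$ is deep inside},\qquad|\chi(y+z)|\le Ce^{-c_2\lambda+\lambda|z|^2}\ \text{ if $y$ is not inside}.$$

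*Proof.* Let $\mathcal G$ be the set of windows of either signal that are deep inside. By Lemma 3.4, a window that is not inside is at distance at least $\kappa/2$ from $\mathcal G$.

Let $\chi$ be the indicator of the $\kappa/4$-neighbourhood of $\mathcal G$, convolved with the $\mathcal N(0,I/\lambda)$ density. At $y+z-x$, that density has modulus at most

$$(\lambda/2\pi)^{d/2}e^{\lambda|z|^2/2-\lambda|y-x|^2/4},$$

and its integral in $x$ is $1$. Integrating the bound over all $x$, and over $|x-y|\ge\kappa/4$, gives the three estimates. ∎

### 3.4 Estimation of the displacement

*Proof of the upper bound in Theorem 2.1.* Take $\Theta=\Phi\times\Gamma_0\times\mathcal W$ and $\hat R=\hat\gamma(T)-\hat\gamma(0)$. Consider a close pair.

Choose an odd $i$, so that $\phi$ increases on $(x_i,x_{i+1})$, and put $\bar M=(M_i+M_{i+1})/2$. Let $\chi$ be given by Lemma 3.5 for the pair $(i,i+1)$, with $\lambda=c_0K/3$. Let $\Psi$ be the entire extension of the distribution function of $\mathcal N(\bar M,1/\lambda)$. As in Lemma 3.5, for real $u$ we have $|\Psi(u+z)|\le Ce^{\lambda|z|^2}$ and

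$$|\Psi(u+z)-1_{u>\bar M}|\le Ce^{-c_2\lambda+\lambda|z|^2}\qquad\text{if }|u-\bar M|\ge\kappa.$$

Define

$$Q(y)=\chi(y)\big(\Psi(y_1)-\Psi(y_0)\big).$$

Every window satisfies $|y_1-y_0|\le\kappa/2$. If $|y_0-\bar M|\ge2\kappa$, the second factor of $Q$ is therefore exponentially small. If $|y_0-\bar M|<2\kappa$, the window is either deep inside or not inside.

The noises are stationary, so $\Delta_{00}=\Delta_{11}$. Hence $\bar\Psi(u)=\mathbb E\Psi(u+Z_0)$ also equals $\mathbb E\Psi(u+Z_1)$. In all cases we obtain

$$\mathbb EQ(y+Z)=1_{\rm inside}\,\big(\bar\Psi(y_1)-\bar\Psi(y_0)\big)+O(e^{-c_2\lambda}).$$

Over one passage $[t_i,t_{i+1}]$ of $\gamma$ through $(x_i,x_{i+1})$, the main term telescopes:

$$\int_{t_i}^{t_{i+1}}\big(\bar\Psi(X(t+h))-\bar\Psi(X(t))\big)dt=\int_{t_{i+1}}^{t_{i+1}+h}\bar\Psi(X)-\int_{t_i}^{t_i+h}\bar\Psi(X)=h+O(e^{-c_2\lambda}).\tag{5}$$

There are $R_T+O(1)$ such passages. Hence

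$$\int\mathbb EQ(y+Z)\,\nu(dy)=\frac{hR_T}{T}+O(e^{-c_2\lambda}+T^{-1}).$$

The same computation with $Z=0$ applies to $\tilde\vartheta$. Lemma 3.2 then gives $|R_T-\tilde R_T|\le CTe^{-cK}$. Off the event of Lemma 3.1, the error is at most $v_{\max}T$. The bound follows because $K\asymp\Lambda_T$. ∎

Applying this estimator on consecutive blocks of length $\sqrt T$ and adding the results estimates the whole path $\gamma(t)-\gamma(0)$. Its expected sup-norm error is at most $Te^{-c\Lambda_T}$.

### 3.5 Estimation of the shape

Beyond the bounds on its speed, we need only one property of $\gamma$. It involves a fixed constant $B$, on which the other constants may depend.

**(E)** There is a function $w$ on $[-1,2]$ with $B^{-1}\le w\le B$, and with $\|w\|_{C^s}\le B$ if $s>0$, such that every interval $J\subset[-1,2]$ of length at most $1$ satisfies

$$\Big|\langle1_{\gamma(t)\in J+\mathbb Z}\rangle-\int_Jw\Big|\le BT^{-\eta}.$$

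Every $\gamma\in\Gamma_s$ satisfies (E). Indeed, take $w(x)=(T-2L)^{-1}\sum_n(\gamma^{-1})'(n+x)$, summing over the integers $n$ with $[n-1,n+2]\subset\gamma([L,T-L])$. The error is then $O(1/T)$.

**Proposition 3.6.** *Let $\vartheta,\tilde\vartheta$ be close, with $\phi,\tilde\phi\in\Phi_s$ and with $\gamma,\tilde\gamma\in\Gamma_0$ satisfying (E). Then $\max_i|M_i-\tilde M_i|\le CK^{-s-2}$.*

The proof is in Appendix A. Lemma 3.5 separates a local maximum from the higher parts of the signal, so that it becomes the endpoint of a measure on the line. At an endpoint, the test functions allowed by Lemma 3.2 resolve the scale $K^{-2}$. The sharpness of that endpoint also determines the noise variance.

*Proof of the upper bound in Theorem 2.2.* Take $\Theta=\Phi_s\times\Gamma_s\times\mathcal W$. On the event of Lemma 3.1, Proposition 3.6 and (2) give $d_{\rm sh}(\hat\phi,\phi)\le CK^{-s-2}$. Off that event, the loss is at most $2A$. The middle inequality of the theorem follows by taking $\hat D=D_1(\hat\phi)$. ∎

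### 3.6 Time series and tests

Suppose that only the values $S(nh)$ are observed, where $h\le\varepsilon/(40Av_{\max})$ is fixed. Let $\langle\cdot\rangle$ now denote the average over the sampling times in $[L,T-L]$.

**Corollary 3.7.** *For the sampled signal, the upper bound of Theorem 2.1 holds unchanged. That of Theorem 2.2 holds for $\phi\in\Phi_s$ and $\gamma\in\Gamma_0$ satisfying (E). It also holds when $\gamma\in\Gamma_0$ is random and independent of $W$, and $(\gamma(nh)\bmod1)_n$ is stationary, exponentially $\beta$-mixing, and has uniform marginals.*

The last case covers the i.i.d. and Markov velocity models of Reise et al. (2023) in their stationary regime, with $\gamma$ interpolated linearly. The mixing property is their Proposition E.1. In these models the speed is rough, yet the rate reflects the full smoothness of $\phi$.

*Proof.* The proofs above are unchanged, except that (5) becomes a telescoping sum. For the shape, we fit over the reparametrisations that satisfy (E).

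In the random case, the empirical mass of an arc has variance $O(1/T)$. Apply Chebyshev's inequality to the arcs $[0,m/n)$, where $1\le m\le n=\lceil T^{1/4}\rceil$. With probability $1-O(T^{-1/4})$, every arc then has discrepancy $O(T^{-1/4})$. This is (E) with $w=1$, and we conclude by conditioning on $\gamma$. ∎

Next, consider two independent records with parameters in $\Phi_s\times\Gamma_s\times\mathcal W$, and the hypothesis $H_0:d_{\rm sh}(\phi_1,\phi_2)=0$. Accept $H_0$ if some pair of parameters satisfying $H_0$ has moments at distance less than $K^{-2K}/2$ from the two empirical moment vectors.

**Corollary 3.8.** *This test has level at most $2T^{-\eta/2}$. Its power is at least $1-2T^{-\eta/2}$ when $d_{\rm sh}(\phi_1,\phi_2)\ge C\Lambda_T^{-(s+2)}$. Against alternatives at distance at least $c\Lambda_T^{-(s+2)}$, the two maximal error probabilities of any test sum to at least $1-o(1)$.*

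*Proof.* The level follows from Lemma 3.1. If the test accepts on the two events of that lemma, each true parameter is close to a fitted one. Proposition 3.6 and the triangle inequality then bound $d_{\rm sh}(\phi_1,\phi_2)$. For the last claim, compare $P_+\otimes P_+$ with $P_+\otimes P_-$, where $P_\pm$ are the laws constructed in Section 4.2. ∎

### 3.7 Discussion

The estimator is a theoretical construction, and we do not give an efficient algorithm for it.

Some structural assumption on the noise is unavoidable, since $W$ could itself be a reparametrized periodic function. We do not treat non-Gaussian noise of unknown law.

The constants in the exponents of Theorem 2.1 do not match. The lower bounds concern the classes $\Gamma_s$, and we do not claim them for a fixed random model of the speed.

## 4 Lower bounds

Let $W$ be an Ornstein–Uhlenbeck process in $\mathcal W$, with any fixed positive variance. Constants may depend on that variance.

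We measure time in units of $2/(v_{\min}+v_{\max})$. Then every $\gamma$ whose derivative is close enough to $1$ in $C^s$ (in sup norm if $s=0$) belongs to $\Gamma_s$. Put $k=\lceil5\Lambda_T\rceil$. Fix a smooth even function $\beta:\mathbb R\to[0,1]$, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$.

### 4.1 Two lemmas

**Lemma 4.1.** *Fix $L_0\ge1$ and smooth functions $a_1,a_2$ supported in an interval of length $L_0$. Let $b$ be any continuous function, and let $\pi_\pm$ be probability measures on $[0,1]$ with the same moments of order less than $k$. Let $P_\pm$ be the law on $[0,T]$ of*

$$b(t)+\sum_{n\in\mathbb Z}\big(u_na_1(t-nL_0)+u_n^2a_2(t-nL_0)\big)+W(t),$$

*where the $u_n$ are i.i.d. with law $\pi_\pm$ and independent of $W$. Then $\mathrm{TV}(P_+,P_-)\to0$ as $T\to\infty$, uniformly in $b$ and $\pi_\pm$.*

*Proof.* Only $O(T)$ of the $u_n$ affect the observation. Change their laws one at a time, conditioning on the others. By stationarity, it suffices to compare the two mixtures of the laws of $W+ua_1+u^2a_2$.

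The functions $a_1,a_2$ lie in the Cameron–Martin space $H^1(\mathbb R)$ of $W$. So the likelihood ratio with respect to $W$ is

$$\mathcal L_u=\exp\big(\mathbf m(u)\cdot N-\mathbf m(u)\cdot\mathbf m(u)/2\big),\qquad\mathbf m(u)=ue_1+u^2e_2,$$

where $N$ is standard Gaussian in $\mathbb R^2$ and $e_1,e_2\in\mathbb R^2$ are fixed. This is entire in $u$, and

$$\mathbb E|\mathcal L_u|=e^{|\mathrm{Im}\,\mathbf m(u)|^2/2}\le e^{C(1+|u|^4)}.$$

Write $\mathcal L_u=\sum_nc_nu^n$. Cauchy's formula on the circle $|u|=k^{1/4}$ gives $\mathbb E|c_n|\le C^kk^{-n/4}$. The terms with $n<k$ cancel between the two mixtures. Therefore

$$\mathrm{TV}(P_+,P_-)\le TC^kk^{-k/4}=T^{-1/4+o(1)}.\qquad∎$$

Such priors exist on any nodes $u_0<\dots<u_k$. The divided-difference weights

$$w_l=\prod_{m\ne l}(u_l-u_m)^{-1}$$

alternate in sign and annihilate all polynomials of degree less than $k$. Normalising $|w_l|$ separately on the even and on the odd indices gives two probability measures with the same moments of order less than $k$.

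**Lemma 4.2.** *Suppose that $f=1-2\mathsf S^2$ within distance $1/8$ of the integers, and $f=2\mathsf C^2-1$ within distance $1/8$ of the half-integers. Suppose that $\mathsf S-\sin\pi t$, $\mathsf C-\cos\pi t$ and $f-\cos2\pi t$ have $C^{s+1}$ norm at most $\delta$ on their domains. If $\delta$ is small enough, then $f=\cos2\pi\gamma$ with $\|\gamma-\mathrm{id}\|_{C^{s+1}}\le C\delta$. Moreover $\gamma(t)=t$ on any open set where these differences vanish.*

*Proof.* Near the integers, solve $\sin\pi\gamma=\mathsf S$. Near the half-integers, solve $\cos\pi\gamma=\mathsf C$. At distance at least $1/16$ from both, solve $\cos2\pi\gamma=f$. In each case take the solution near $t$. Each equation is non-degenerate on its region, so $\gamma$ is a smooth function of the right-hand side, and the solutions agree on the overlaps. ∎

### 4.2 Lower bound for the shape

We add a fixed ripple to a family of shifted peaks. The height of a peak then depends on whether it falls on a crest or a trough of the ripple.

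Let $t_*\le1/32$ and $c_*$ be small constants. Put

$$\Omega=\pi k/t_*,\qquad\delta=c_*\Omega^{-s-2},\qquad t_l=l\pi/\Omega,\qquad u_l=\sin\pi t_l\quad(0\le l\le k).$$

On $[-1/2,1/2]$, define

$$f_u(t)=\cos2\pi t+\beta(4t)\big(4u\sin\pi t-2u^2+\delta\cos\Omega t\big).$$

For $|t|\le1/8$, this equals $1-2(\sin\pi t-u)^2+\delta\cos\Omega t$. Take $u=u_l$, and let $\pm$ be the sign of $(-1)^l$. On that interval,

$$1\pm\delta-f_u=2\mathsf S^2,\qquad\mathsf S=(t-t_l)\sqrt{D^2\pm\delta'\mathcal E(z)},$$

where

$$z=\Omega(t-t_l),\qquad\delta'=\frac{\delta\Omega^2}{2},\qquad\mathcal E(z)=\frac{1-\cos z}{z^2},\qquad D=\frac{\sin\pi t-u_l}{t-t_l}\ge2.$$

Consequently,

$$\mathsf S-(\sin\pi t-u_l)=\pm\frac{\delta'}{\Omega}\,\frac{z\mathcal E(z)}{D+\sqrt{D^2\pm\delta'\mathcal E(z)}}.$$

The functions $\mathcal E$, $z\mathcal E$ and $D$ have bounded derivatives of every order. So the $n$-th derivative in $t$ of the right side is $O(\delta'\Omega^{n-1})$. By interpolation, its $C^{s+1}$ norm is $O(\delta'\Omega^s)=O(c_*)$. Also $\|f_u-\cos2\pi t\|_{C^{s+1}}=O(t_*+c_*)$, and $f_u=2\cos^2\pi t-1$ for $|t|\ge1/4$.

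Concatenate one function $f_{u_l}$ per period, with all indices $l$ even (sign $+$) or all odd (sign $-$). Call the result $f$. Lemma 4.2 applies to $(f\mp\delta/2)/(1\pm\delta/2)$, after rescaling $\mathsf S$ and $\cos\pi t$ by $(1\pm\delta/2)^{-1/2}$ and adjusting the sign of $\mathsf S$ in each period. For small $t_*$ and $c_*$, it gives $f=\phi_\pm\circ\gamma$ with $\gamma\in\Gamma_s$ and

$$\phi_\pm(x)=(1\pm\delta/2)\cos2\pi x\pm\delta/2.$$

Draw the nodes independently from the even or the odd divided-difference prior. The ripple is the same in both cases, so it is part of the function $b$ in Lemma 4.1. That lemma gives $\mathrm{TV}(P_+,P_-)\to0$.

The diagrams $D_1(\phi_\pm)=\{(-1,1\pm\delta)\}$ are at bottleneck distance $2\delta$. By Le Cam's two-point argument, the minimax risk is at least $\delta(1-o(1))$. Since $\delta\asymp\Lambda_T^{-(s+2)}$, this completes the proof of Theorem 2.2. ∎

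### 4.3 Lower bound for the displacement

We join a block with two additional periods to an ordinary block by a quadratic family of signals.

Choose a large even integer $L_0$ and a smooth function $g$ on $[0,L_0]$. We require $g(t)=t$ near $0$, $g(t)=t+2$ near $L_0$, and $g'-1$ small in $C^s$ (in sup norm if $s=0$). Put $\beta_*(t)=\sum_n\beta(4(t-n))$ and

$$\mathsf S_u=(1-u)\sin\pi t+u\sin\pi g,\qquad\mathsf C_u=(1-u)\cos\pi t+u\cos\pi g,$$

$$f_u=\beta_*(1-2\mathsf S_u^2)+(1-\beta_*)(2\mathsf C_u^2-1).$$

Then $f_0=\cos2\pi t$ and $f_1=\cos2\pi g$. Moreover $f_u=f_0+ua_1+u^2a_2$, where $a_1,a_2$ are smooth and supported in $(0,L_0)$.

By Lemma 4.2, there is a constant $0<u_*<1/2$ such that $f_u=\cos2\pi\gamma_u$ for $u\le u_*$. Here $\gamma_u$ is close to the identity and equals it near both ends of the block. Any concatenation of blocks with $u\in[0,u_*]\cup\{1\}$ is therefore $\cos2\pi\gamma$ for some $\gamma\in\Gamma_s$. A block contains $L_0$ periods if $u\le u_*$, and $L_0+2$ periods if $u=1$.

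Use the nodes $u_l=lu_*/k$ for $l<k$, and $u_k=1$. Let $\pi_+$ be the divided-difference prior that charges $1$, and let $\pi_-$ be the other one. We have $|w_k|\ge1$ and

$$\sum_{l<k}|w_l|\le2\sum_{l<k}\frac{(k/u_*)^{k-1}}{l!\,(k-1-l)!}\le C^k.$$

Hence $q:=\pi_+(\{1\})\ge C^{-k}=T^{-o(1)}$.

Under $\pi_-$, we have $R_T=T+O(1)$. Under $\pi_+$,

$$R_T=T+2\,\mathrm{Bin}(\lfloor T/L_0\rfloor,q)+O(1),$$

which exceeds $T+qT/L_0$ with probability tending to one.

Given an estimator $\hat R$, consider the test that checks whether $\hat R>T+qT/(2L_0)$. By Lemma 4.1, its two error probabilities sum to at least $1-o(1)$. So under one of the two priors, $|\hat R-R_T|\ge qT/(3L_0)$ with probability at least $1/4$. The normalised risk is thus at least $cq\ge e^{-C\Lambda_T}$. This completes the proof of Theorem 2.1. ∎

## Appendix A. Proof of Proposition 3.6

Changing the sign of the signals reduces minima to maxima. Fix an even $i$, with $x_i,\tilde x_i\in[0,1)$ after integer translations. Write $M=M_i$, $\tilde M=\tilde M_i$ and $M^*=\max(M,\tilde M)$.

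Exchanging the parameters if necessary, assume that $\sigma^2:=\Delta_{00}\ge0$, with $\sigma\ge0$. Put $\tau=\max(|M-\tilde M|,\sigma)$. Throughout, "inside" refers to the pair $(i-1,i+1)$, and $N$ is a standard Gaussian variable.

**Step 1. The mass near the maximum.** For $u\ge0$, let

$$G(u)=\langle1_{\rm inside}\,1_{X(t)\ge M-u^2}\rangle,$$

and define $\tilde G$ likewise. Integrals against $dG$ are over $[0,\infty)$ and include any atom at $0$. By (Φ3) and (E),

$$c\min(u,1)-CT^{-\eta}\le G(u)\le Cu+CT^{-\eta}.$$

Integration by parts then gives, for $1\le\theta\le2K^2$,

$$\int e^{-\theta u^2}dG\asymp\theta^{-1/2},\qquad\int\frac{dG}{1+\theta u^2}\le C\theta^{-1/2}.\tag{6}$$

If $s>0$, there is also an odd polynomial $P$ of degree less than $s+1$, with bounded coefficients and $\omega:=P'(0)\ge c$, such that

$$|G(u)-P(u)|\le C(u^{s+1}+T^{-\eta}),\qquad u\ge0.\tag{7}$$

To see this, write $M-\phi(x_i+x)=x^2R(x)+O(|x|^{s+2})$, where $R$ is a polynomial and $R(0)\in[1/A,A]$. Let $\zeta$ be the local inverse of $x\mapsto x\sqrt{R(x)}$. For small $u$, the interval around $x_i$ on which $\phi\ge M-u^2$ has endpoints $x_i+\zeta(\pm u)+O(u^{s+1})$.

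If $\Pi$ is a primitive of $w(x_i+\cdot)$, then (E) gives

$$G(u)=\Pi(\zeta(u))-\Pi(\zeta(-u))+O(u^{s+1}+T^{-\eta}).$$

The main term is an odd $C^{s+1}$ function, and we take $P$ to be its Taylor polynomial. For $u$ bounded away from $0$, (7) is immediate. The same statements hold for $\tilde G$.

**Step 2. A comparison in one dimension.** Let $g$ be a finite signed measure on $[-1,1]$, and put

$$f(z)=\int\cos(\xi\sqrt z)\,g(d\xi),\qquad q_j(z)=f(z)e^{-z/j}.$$

Both functions are entire. We claim that there is $0<c_3\le1$ such that, for $1\le j\le c_3K$,

$$\Big|\int\mathbb Eq_j\big(j^2(u^2+M^*-M+\sigma N)\big)dG-\int q_j\big(j^2(u^2+M^*-\tilde M)\big)d\tilde G\Big|\le C\|g\|e^{-cj}.\tag{8}$$

Assume that $\|g\|=1$, and let $\psi(y)=q_j(j^2(M^*-y))$. For $|y|\le A$ and complex $z$,

$$|\psi(y+z)|\le e^{C_0j(1+|z|^2)}.$$

For $a\ge0$ we have $|\mathrm{Im}\sqrt{a-z}|\le\sqrt{|z|}$. So for $y\le M^*$,

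$$|\psi(y+z)|\le e^{-j(M^*-y)+j|z|+j\sqrt{|z|}}\le e^{-j(M^*-y)+j\kappa+Cj|z|^2}.\tag{9}$$

Let $Q(y)=\chi(y)\psi(y_0)$, where $\chi$ comes from Lemma 3.5 with $\lambda=(C_0+1)j/c_2$. Every window $y$ of $X$ or $\tilde X$ satisfies

$$|Q(y+z)-1_{\rm inside}\,\psi(y_0+z_0)|\le Ce^{-cj+Cj|z|^2}.$$

For windows that are deep inside or not inside, this follows from Lemma 3.5. For the remaining windows, $M^*-y_0\ge\varepsilon-2\kappa=18\kappa$, and it follows from (9).

For small $c_3$, we may apply Lemma 3.2 to $Q$. Since $\mathbb E\psi(y_0+Z_0)=\mathbb E\psi(y_0+\sigma N)$, this proves (8).

**Step 3. A first bound.** Take $f=1$ and $j=\sqrt K$ in (8):

$$e^{j^2\sigma^2/2-j(M^*-M)}\int e^{-ju^2}dG=e^{-j(M^*-\tilde M)}\int e^{-ju^2}d\tilde G+O(e^{-cj}).$$

By Lemma 3.2, $j^2\sigma^2\le C$. One of $M^*-M$ and $M^*-\tilde M$ vanishes, so (6) gives $j|M-\tilde M|\le C$. Hence $\tau\le CK^{-1/2}$.

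**Step 4. The bound $\tau\le CK^{-2}$.** Let $\beta$ be the cutoff of Section 4. For $\xi\sim\mathcal N(0,2)$, put

$$f_n(z)=\mathbb E\big[\beta(\xi/n)\cos(\xi\sqrt z)\big].$$

Without the cutoff, this expectation is $e^{-z}$. There are numbers $\delta_n\to0$ such that

$$|f_n(z)-e^{-z}|\le\delta_n(1+z)^{-1}\quad(z\ge0),\qquad|f_n(z)-e^{-z}|\le\delta_ne^{2|z|}\quad(z<0).$$

The first bound follows from two integrations by parts in $\xi$. The second follows from the Cauchy–Schwarz inequality and $\mathbb E\cosh(2\xi\sqrt{|z|})=e^{4|z|}$.

Let $\theta\ge n^2$, and put $j=n\sqrt\theta$ and $\theta'=\theta+j\in[\theta,2\theta]$. The function $f(z)=f_n(z/n^2)$ has the form required in Step 2, with $\|g\|\le1$. For it, $q_j(j^2t)=f_n(\theta t)e^{-jt}$. Hence, for $t=u^2+v$ with $v$ real,

$$|q_j(j^2t)-e^{-\theta't}|\le\delta_n(1+\theta u^2)^{-1}e^{4\theta|v|}.$$

Fix $H\ge1$, and suppose that $\theta\tau\le H$ and $j\le c_3K$. Then (6) and (8) give

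$$\Big|e^{\theta'^2\sigma^2/2-\theta'(M^*-M)}\!\int e^{-\theta'u^2}dG-e^{-\theta'(M^*-\tilde M)}\!\int e^{-\theta'u^2}d\tilde G\Big|\le C_H\delta_n\theta^{-1/2}+Ce^{-c\sqrt\theta}.$$

Both exponential prefactors are at least $e^{-2H}$. Choose $n=n(H)$ so large that $C_H\delta_n$ is negligible compared with $e^{-2H}$. For $\theta$ large in terms of $H$, (6) then gives

$$|\theta'(M-\tilde M)+\theta'^2\sigma^2/2|\le C_1,\tag{10}$$

where $C_1$ does not depend on $H$.

Suppose that $\tau>0$ and $n\sqrt{H/\tau}\le c_3K$. Apply (10) with $\theta=H/\tau$ and with $\theta=H/(4\tau)$. Both values are large by Step 3. The corresponding values of $\theta'$ differ by at least $H/(2\tau)$, and each satisfies

$$|M-\tilde M+\theta'\sigma^2/2|\le4C_1\tau/H.$$

Subtracting gives $\sigma^2\le32C_1\tau^2/H^2$, and then $|M-\tilde M|\le36C_1\tau/H$. For a large enough constant $H$, this contradicts the definition of $\tau$.

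Therefore $\tau\le n^2H/(c_3K)^2$. This proves the proposition when $s=0$.

**Step 5. The case $s>0$.** Let $g$ have a smooth density supported in $(1/2,1)$. Then $F(v)=f(v^2)$ is an even Schwartz function, and all its moments vanish. The integrals $\int_0^\infty v^{-1}\sin v\,dv=\pi/2$ and $\int_0^\infty v^{-3}(\sin v-v\cos v)\,dv=\pi/4$ give

$$I_1:=\int_0^\infty f'(v^2)\,dv=-\frac\pi4\int\xi\,g(d\xi),\qquad I_2:=\int_0^\infty f''(v^2)\,dv=\frac\pi{16}\int\xi^3g(d\xi).$$

We fix two choices of $g$, with $(I_1,I_2)=(1,0)$ and $(I_1,I_2)=(0,1)$.

Take $j=\delta K$, where $\delta\le c_3$ is a small constant, and put

$$a=j^2(M^*-M),\qquad\tilde a=j^2(M^*-\tilde M),\qquad b=j^4\sigma^2/2.$$

By Step 4, $a+\tilde a+b\le C\delta^2$.

The derivatives of $f$ decay rapidly on the positive axis and grow at most exponentially on the negative axis. So, uniformly in $j\ge1$,

$$|q_j^{(n)}(z+t)|\le C(1+z)^{-1}e^{C|t|}\qquad(z\ge0,\ t\in\mathbb R,\ n\le4).$$

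Taylor's formula yields

$$\mathbb Eq_j(z+a+\sqrt{2b}\,N)=q_j(z)+aq_j'(z)+bq_j''(z)+O\Big(\frac{a^2+b^2}{1+z}\Big).\tag{11}$$

We put $z=j^2u^2$ and integrate (11) against $j\,dG$. By (6), the remainder contributes $O(a^2+b^2)$. For the other terms, integration by parts gives

$$j\int q_j^{(n)}(j^2u^2)\,dG=-\int_0^\infty\frac{d}{dv}\big[q_j^{(n)}(v^2)\big]\,jG(v/j)\,dv.$$

By (7), $jG(v/j)=jP(v/j)+O(j^{-s}v^{s+1}+jT^{-\eta})$. For $n=1,2$, dominated convergence shows that the integral equals $\omega I_n+o(1)$, uniformly over the parameters.

For $n=0$, the error term contributes $O(j^{-s})$. A monomial $v^{2m+1}$ of $P$ contributes a bounded multiple of

$$\int_0^\infty F(v)\,v^{2m}e^{-v^2/j}\,dv.$$

This is also $O(j^{-s})$, as we see by expanding the exponential to order $\lceil s\rceil$ and using the vanishing moments of $F$.

The same expansion holds for $\tilde G$, with $\tilde a$ in place of $a$ and $0$ in place of $b$. Substituting both into (8), we get

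$$(\omega a-\tilde\omega\tilde a)I_1+\omega bI_2=O(j^{-s})+\big(O(\delta^2)+o(1)\big)(a+\tilde a+b).$$

We have $\omega,\tilde\omega\ge c$, and one of $a,\tilde a$ is zero. Using both choices of $g$, with $\delta$ small and then $T$ large, gives $a+\tilde a+b\le Cj^{-s}$. Hence

$$|M-\tilde M|=(a+\tilde a)/j^2\le CK^{-s-2}.\qquad∎$$

## Appendix B. Proof of Theorem 2.3

Lemmas 3.1 to 3.3 use no property of $X$ other than its bound $A$. For an integer $n$, apply them with $A=L=n$ and $h=\rho=1/n$.

Fit the moments over all pairs $(\tilde\nu,\tilde\Sigma)$ allowed in Section 3.2. In a fixed finite cover of the cube by open balls of radius $\rho/4$, let $y^*$ be the centre of the first ball with the largest fitted mass. There is $T_n$ such that the following holds for $T\ge T_n$ and $\|\phi\|_\infty\le n$. With probability at least $1-T^{-\eta/2}$, the point $y^*$ is within $1/n$ of some window $Y_X(t)$.

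Let $n=n(T)\to\infty$ slowly enough that $T\ge T_n$. Let $\hat f$ be the piecewise linear interpolation of $y^*$ on $[-n,n]$, and let $\hat F_T$ be $\bar\rho$ evaluated at its diagram. If $\omega_\phi$ is the modulus of continuity of $\phi$, then on the event above

$$\sup_{|u|\le n}|\hat f(u)-X(t+u)|\le\delta_n:=1/n+\omega_\phi(v_{\max}/n)\to0.$$

The diagram of $X$ on $[t-n,t+n]$ is that of $\phi$ on an interval $I$, with $2nv_{\min}\le|I|\le2nv_{\max}$.

Cut $I$ at the integer translates of a global maximum, as in Lemma 2.2 of Reise et al. (2023). The diagram is then the union of $|I|+O(1)$ copies of $D_1(\phi)$ and the diagrams of two incomplete periods. By uniform continuity, each of these diagrams has a bounded number of points with persistence above $\epsilon_0/2$.

Consequently, the numerator and denominator of $\bar\rho$ for this diagram equal $|I|$ times those for $D_1(\phi)$, up to $O(1)$. The denominator for $D_1(\phi)$ is positive, because $\max\phi-\min\phi>\epsilon_0$.

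By bottleneck stability, passing to the diagram of $\hat f$ changes the numerator and the denominator by $O(n\delta_n)$. Therefore

$$\|\hat F_T-\bar\rho(D_1(\phi))\|_\infty=O(\delta_n+1/n),$$

with a constant that depends on $\phi$ and $\bar\rho$, but not on $\gamma$ or $W$. ∎
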